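\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\ind{\mathbf 1}
\def\Ms{\mathsf M_{\mathsf S}}
\def\Md{\mathsf M_{\mathsf d}}
\def\Cs{\mathsf C_{\mathsf S}}

\begin{document}
\title{Product doubling measures and the strong maximal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ms^\mu$ be the strong maximal operator on $\R^n$, $n\geq2$, with averages taken with respect to a measure $\mu$. We answer in the negative the question whether $\Ms^\mu$ is bounded on $L^p(\mu)$ for every product doubling measure. Even the strong density theorem can fail $\mu$-almost everywhere. The possible ranges of finite exponents for which $\Ms^\mu$ is bounded are exactly the intervals $(p_0,\infty)$, $1\leq p_0\leq\infty$, and each occurs with a doubling constant arbitrarily close to that of Lebesgue measure. We then identify all convex, homogeneous hypotheses on the one-dimensional slices of a weight that imply a uniform strong maximal theorem: an $A_\infty$ condition in $n-1$ directions is necessary and sufficient. Finally, we prove a Solyanik estimate and a strong maximal theorem under a weak Loomis--Whitney condition which requires neither doubling nor absolute continuity. It applies, for example, to all nondegenerate Gaussian measures and to Riesz products with mutually singular slices.
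\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the differentiation of integrals along rectangles when Lebesgue measure is replaced by a locally finite Borel measure $\mu$ on $\R^n$. The relevant operator is the \emph{strong maximal operator with respect to $\mu$},
\[
\Ms^\mu f(x)\coloneqq\sup_{R\ni x}\frac1{\mu(R)}\int_R|f|\,d\mu ,
\]
where $R$ runs over the open rectangles of positive measure with sides parallel to the axes. Its action on sets is measured by the sharp Tauberian constant
\[
\Cs^\mu(\alpha)\coloneqq\sup_{0<\mu(E)<\infty}\frac{\mu(\{\Ms^\mu\ind_E>\alpha\})}{\mu(E)},\qquad 0<\alpha<1 .
\]
For Lebesgue measure, $\Ms^\mu$ is bounded on $L^p$ for every $p>1$ by the theorem of Jessen, Marcinkiewicz and Zygmund \cite{JMZ}, and Solyanik \cite{S} showed that $\Cs^\mu(\alpha)-1$ decays like a power of $1-\alpha$. A bound of the latter kind is called a \emph{Solyanik estimate}. Both proofs treat one variable at a time and apply to all tensor products of measures.

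For general measures the strong maximal theorem is false. R.~Fefferman \cite{F} proved in 1981 that it holds for weights which are doubling on rectangles and uniformly $A_\infty$ in all variables but one. Endpoint versions are due to Jawerth and Torchinsky \cite{JT} and to Long and Shen \cite{LS}; see \cite{DJZ} for $A_\infty$ conditions relative to a tensor product, and \cite{M} for a recent treatment. Hagelstein and Parissis \cite{HP} obtained Solyanik estimates for $\Ms^w$ when $w$ is a strong Muckenhoupt weight.

\subsection*{Product doubling measures}
For cubes no $A_\infty$ hypothesis is needed, since doubling alone gives the maximal theorem. The multiparameter analogue of doubling is the following.

\begin{definition}
A nonzero measure $\mu$ is \emph{product doubling} if there is a constant $\Delta$ such that $\mu(R)\leq\Delta\mu(R')$ whenever the rectangles $R,R'$ are translates of each other and share a face. The least such constant is denoted by $\Delta_\mu$.
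\end{definition}

This is equivalent to $\mu(2R)\lesssim\mu(R)$, and $\Delta_\mu=1$ only for multiples of Lebesgue measure. Whether product doubling suffices for the $L^p(\mu)$ boundedness of $\Ms^\mu$ is recorded as an open question in \cite[\S1]{HP}, \cite[\S3]{HLP} and \cite[Remark 2.1]{W}. The closest result is that of Hagelstein, Luque and Parissis \cite{HLP}: for product doubling $\mu$, the operator is bounded for \emph{some} finite $p$ if and only if $\Cs^\mu(1/2)<\infty$. Our first theorem settles the question.

\begin{theorem}\label{t.fail}
Let $n\geq2$ and $\epsilon>0$.
\begin{itemize}
\item[(i)] There is a weight $w$ on $\R^n$ with $\Delta_w\leq1+\epsilon$ such that $\Cs^w(\alpha)=\infty$ for all $\alpha\in(0,1)$. In particular $\Ms^w$ is unbounded on $L^p(w)$ for every $p<\infty$.
\item[(ii)] There are a measure $\mu$ on $\R^n$ with $\Delta_\mu\leq1+\epsilon$ and a Borel set $E$ such that, for $\mu$-a.e.\ $x$,
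\[
\liminf_{\substack{R\ni x\\ \operatorname{diam}R\to0}}\frac{\mu(E\cap R)}{\mu(R)}=0,
\qquad
\limsup_{\substack{R\ni x\\ \operatorname{diam}R\to0}}\frac{\mu(E\cap R)}{\mu(R)}=1 .
\]
\end{itemize}
\end{theorem}

One might still hope that, under product doubling, a bound for one finite $p$ gives bounds for all $p>1$. The next theorem describes the ranges that actually occur. It shows that the conclusion of \cite{HLP} cannot be improved.

\begin{theorem}\label{t.range}
Let $n\geq2$. If $\mu$ is product doubling, then the set of $p\in(1,\infty)$ for which $\Ms^\mu$ is bounded on $L^p(\mu)$ has the form $(p_0,\infty)$ with $1\leq p_0\leq\infty$. Conversely, for every $p_0\in[1,\infty]$ and $\epsilon>0$ there is a weight $w$ with $\Delta_w\leq1+\epsilon$ for which this set is $(p_0,\infty)$.
\end{theorem}

The first assertion follows from a known self-improvement argument; the new part is the converse.

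\subsection*{Conditions on the slices of a weight}
Product doubling and Fefferman's hypothesis have a common form: the restrictions of the weight to lines in the $j$-th direction are required to lie in a given convex cone. We can decide exactly which hypotheses of this form are sufficient.

\begin{definition}
A \emph{cone} is a nonempty family $\mathcal C$ of a.e.\ positive weights on $\R$ which is closed under sums and positive multiples. It is an \emph{$A_\infty$ cone} if there are $C,q\geq1$ such that
\begin{equation}\label{e.cone}
\frac{v(A)}{v(I)}\leq C\Big(\frac{u(A)}{u(I)}\Big)^{1/q}
\end{equation}
for all $u,v\in\mathcal C$, all bounded intervals $I$ and all measurable $A\subseteq I$.
\end{definition}

\begin{theorem}\label{t.cones}
Let $\mathcal C_1,\dots,\mathcal C_n$ be cones. Let $\mathcal W$ be the class of weights on $\R^n$ such that, for each $j$, almost every slice in the $j$-th direction belongs to $\mathcal C_j$. The following are equivalent.
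\begin{itemize}
\item[(i)] $\sup_{w\in\mathcal W}\Cs^w(\alpha)<\infty$ for some $\alpha\in(0,1)$.
\item[(ii)] $\sup_{w\in\mathcal W}\Cs^w(\alpha)-1=O((1-\alpha)^\theta)$ as $\alpha\to1^-$, for some $\theta>0$.
\item[(iii)] $\sup_{w\in\mathcal W}\|\Ms^w\|_{L^p(w)}<\infty$ for every $p>1$.
\item[(iv)] At least $n-1$ of the cones are $A_\infty$ cones.
\end{itemize}
\end{theorem}

The implication (i)$\Rightarrow$(iv) is a converse to Fefferman's theorem. It shows that both the $A_\infty$ condition and the number $n-1$ are forced.

\subsection*{A strong maximal theorem for expanding measures}
To go beyond $A_\infty$ one therefore needs a hypothesis on how the different directions interact. Disintegrating $\mu$ along the lines parallel to the $j$-th axis gives measures on these lines, the \emph{slices} of $\mu$, which are determined up to positive factors. We call $\mu$ \emph{diffuse} if almost every slice, in each direction, has no atoms. Every weight is diffuse. For $x\in R$ let $P_j^Rf(x)$ be the average of $f$, with respect to the slice, over the segment of $R$ through $x$ in the $j$-th direction. We write $\mu(F|R)\coloneqq\mu(F\cap R)/\mu(R)$.

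\begin{definition}
Let $0<\theta<1$. A diffuse measure $\mu$ is \emph{$\theta$-expanding} if
\begin{equation}\label{e.exp}
\mu\big(\big\{x\in F:\ \min_jP_j^R\ind_F(x)\leq\mu(F|R)^\theta\big\}\big)\geq\theta\mu(F)
\end{equation}
for every rectangle $R$ of positive measure and every Borel set $F\subseteq R$ with $0<\mu(F|R)\leq\frac12$.
\end{definition}

In words, a small set must be thin in some coordinate direction at a fixed proportion of its points. This is a weak form of the Loomis--Whitney inequality, and it is tested on one rectangle at a time.

\begin{theorem}\label{t.exp}
Let $\mu$ be a $\theta$-expanding measure on $\R^n$. Then
\[
\Cs^\mu(\alpha)-1\lesssim_{n,\theta}(1-\alpha)^\theta,\qquad \tfrac12\leq\alpha<1,
\]
and there is $A=A(n,\theta)$ such that, for all $\lambda>0$,
\[
\mu(\{\Ms^\mu f>\lambda\})\lesssim_{n,\theta}\int_{\{|f|>\lambda/2\}}\frac{|f|}\lambda\log^A\Big(e+\frac{|f|}\lambda\Big)\,d\mu .
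\]
In particular $\Ms^\mu$ is bounded on $L^p(\mu)$ for every $p>1$.
\end{theorem}

In this theorem the maximal inequality is deduced from the Solyanik estimate. The proof applies one-dimensional maximal operators infinitely many times, at levels tending to $1$, and the one-dimensional Solyanik estimate makes the total cost finite.

Tensor products of measures without atoms are expanding, and so are the weights in Fefferman's theorem. So is every diffuse measure that satisfies approximate tensorization of entropy uniformly on rectangles, which yields the Gaussian and singular examples of \S\ref{s.apps}. We do not claim that the exponent $A$ is optimal, or that \eqref{e.exp} is necessary for an individual measure.

\section*{Notation}
We write $A\lesssim B$ if $A\leq CB$, and $A\eqsim B$ if also $B\lesssim A$; subscripts show what $C$ may depend on. A weight is identified with the measure it defines. A \emph{$4$-adic interval of generation $l$} is an interval $[k4^{-l},(k+1)4^{-l})$ with $k,l\in\mathbb Z$. Products of such intervals are \emph{$4$-adic rectangles}, and $\Md^\mu$ is the associated maximal operator. Diffuse measures vanish on the boundaries of rectangles, which we ignore. If $\mu$ is a tensor product in the plane, two applications of Doob's inequality give $\|\Md^\mu\|_{L^p(\mu)}\leq(p')^2$. Finally, $r_i(x)$ equals $0,1,-1,0$ when the $i$-th base $4$ digit of the fractional part of $x$ is $0,1,2,3$, respectively.

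\section{Preliminaries; flat measures}\label{s.flat}

Fix $0<\epsilon\leq\frac1{10}$. We produce doubling measures by never altering the density on the outer children of an interval. This is a classical device; compare \cite{K,FM}.

A finite nonzero measure $u$ on $[0,1)$ is \emph{flat} if, for every $4$-adic $I\subseteq[0,1)$ with children $I_1,\dots,I_4$ listed from left to right,
\[
u(I_1)=u(I_4)=\tfrac14u(I),\qquad |u(I_2)-\tfrac14u(I)|\leq\tfrac\epsilon4u(I).
\]
This is a condition on the law of each digit given the preceding ones. A measure on $\R$ is flat if it is flat on each $[m,m+1)$, $m\in\mathbb Z$, and gives all these intervals the same mass. Flat measures have no atoms, and mixtures of flat measures are flat.

\begin{lemma}\label{l.flat}
If a measure $\mu$ on $\R^2$ has flat slices in both directions, then $\Delta_\mu\leq1+C\epsilon$ with $C$ a numerical constant.
\end{lemma}

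\begin{proof}
It suffices to show that $u(I)\leq(1+C\epsilon)u(I')$ when $u$ is flat and $I,I'$ are adjacent intervals of equal length. Let $u_l$ be the step function equal to $u(J)/|J|$ on each $4$-adic $J$ of generation $l$. Then $u_l$ is constant for $l\leq0$, and $|u_{l+1}-u_l|\leq\epsilon u_l$. Two adjacent intervals of generation $l$ are either siblings, or inherit their values from adjacent parents. By induction their values have ratio at most $(1+\epsilon)/(1-\epsilon)$.

Choose $k$ with $4^{-k-1}<2|I|\leq4^{-k}$. Then $I\cup I'$ lies in two adjacent intervals of generation $k$, on which $u_k=c(1+O(\epsilon))$ for some $c>0$. The function $u_{l+1}-u_l$ has mean zero on each interval of generation $l$, so only two of these contribute to its integral over $I$. Hence
\[
\Big|u(I)-\int_Iu_k\Big|\lesssim\sum_{l\geq k}c\epsilon(1+\epsilon)^{l-k}4^{-l}\lesssim c\epsilon|I|.
\]
The same holds for $I'$. Also $u(I')\gtrsim c|I'|$, because $I'$ contains an interval of generation $k+2$. The claim follows.
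\end{proof}

A \emph{tile} is a positive probability density on $[0,1)^2$ with flat slices in both directions. For a tile, $\Md$ is formed with the rectangles inside the unit square.

\begin{lemma}\label{l.glue}
Given tiles $w_1,w_2,\dots$, there is a weight $w$ on $\R^2$ with flat slices which equals a translate of $w_m$ on $[m,m+1)^2$ for each $m\geq1$, and satisfies
\[
\|\Md^w\|_{L^p(w)}\lesssim_p\sup_m\|\Md^{w_m}\|_{L^p(w_m)},\qquad 1<p<\infty.
\]
\end{lemma}

\begin{proof}
Put $w_m\coloneqq1$ for $m\leq0$. The marginals $u_m(x)$ and $v_m(y)$ of $w_m$ are flat. For $x,y\in[0,1)$ define
\[
w(l+x,m+y)\coloneqq\begin{cases}w_m(x,y),&l=m,\\ u_l(x)v_m(y),&l\neq m.\end{cases}
\]
The integral $V(y)\coloneqq\int_l^{l+1}w(x,y)\,dx$ does not depend on $l$, so the horizontal slices are flat. By symmetry so are the vertical ones.

A $4$-adic rectangle with both sides at most $1$ lies in a unit lattice square, where $w$ is either a tile or a tensor product. By symmetry it remains to treat $I\times J$ with $|I|\geq1$. For $x\in[l,l+1)$ set
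\[
g(x,y)\coloneqq V(y)^{-1}\int_l^{l+1}|f(t,y)|w(t,y)\,dt .
\]
The $w$-average of $|f|$ on $I\times J$ is the average of $g$ with respect to the tensor product $V(y)\,dx\,dy$, and $\|g\|_{L^p(V)}\leq\|f\|_{L^p(w)}$. The supremum of these averages is constant in $x$ on each $[l,l+1)$, so it has the same norm in $L^p(w)$ as in $L^p(V)$. The bound for tensor products finishes the proof.
\end{proof}

\section{One-dimensional results}

\subsection{Enlarging a set along lines}
Let $\mu$ be diffuse, and let $\mathsf M_j^\mu$ be the non-centered maximal operator in the $j$-th direction with respect to the slices of $\mu$. For a Borel set $E$ and $0<t<1$ define the Borel set
\[
H_tE\coloneqq E\cup\bigcup_{j=1}^n\{\mathsf M_j^\mu\ind_E\geq t\}.
\]
The following is the one-dimensional Solyanik estimate of \cite[\S3.2]{HP}, integrated over the slices.

\begin{lemma}\label{l.H}
We have $\mu(H_tE)\leq\big(1+2n(t^{-1}-1)\big)\mu(E)$.
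\end{lemma}

\begin{proof}
Let $\nu$ be a slice in direction $j$ and let $s<t$. A compact subset of $\{\mathsf M_j^\mu\ind_E>s\}$ on the corresponding line is covered by finitely many intervals $I$, with overlap at most $2$, such that $\nu(I\setminus E)\leq(s^{-1}-1)\nu(I\cap E)$. Hence
\[
\nu(\{\mathsf M_j^\mu\ind_E>s\}\setminus E)\leq2(s^{-1}-1)\nu(E).
\]
Let $s\uparrow t$, integrate over the lines, and sum in $j$.
\end{proof}

\begin{corollary}\label{c.adic}
If $\mu$ is a measure on $\R^2$ with flat slices, then
\[
\|\Md^\mu\|_{L^p(\mu)}\leq\|\Ms^\mu\|_{L^p(\mu)}\lesssim\|\Md^\mu\|_{L^p(\mu)} .
\]
\end{corollary}

\begin{proof}
The first inequality is clear. Suppose that the average of $|f|$ on $R$ exceeds $\lambda$. Cover $R$ by at most four $4$-adic rectangles which meet $R$ and whose sides are between one and four times those of $R$. By Lemma~\ref{l.flat} one of them, $R'$, lies in $G\coloneqq\{\Md^\mu f>c\lambda\}$, where $c>0$ is numerical. The slices are uniformly doubling, so $R\subseteq3R'\subseteq H_tH_tG$ up to a null set, for a numerical $t$. Lemma~\ref{l.H} gives $\mu(\{\Ms^\mu f>\lambda\})\lesssim\mu(G)$.
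\end{proof}

\subsection{The rising sun lemma}
We use F.~Riesz's lemma in the following form. For Lebesgue measure see \cite{KLS}; the general case follows by taking the distribution function of $\nu$ as a new variable.

\begin{lemma}\label{l.sun}
Let $\nu$ be a finite measure without atoms on an interval $I$, and let $f\geq0$ have $\nu$-average at most $\lambda$ on $I$. There are disjoint subintervals of $I$, on each of which the average of $f$ equals $\lambda$, such that $f\leq\lambda$ holds $\nu$-a.e.\ outside their union.
\end{lemma}

\begin{lemma}\label{l.badcone}
Suppose that a cone $\mathcal C$ is not an $A_\infty$ cone, and let $N\in\mathbb N$, $0<\eta<1$. There are $u,u'\in\mathcal C$, a set $A$ with $u(A)\leq\eta$ and $u'(A)\leq1$, and sets $U_0,\dots,U_N$ such that
\[
\tfrac124^{-k}\leq u(U_k)\leq4^{-k},
\]
and $U_k$ is a disjoint union of intervals $J$ with $u'(J)=4^ku(J)$ and $u'(A|J)\geq1-\eta$.
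\end{lemma}

\begin{proof}
We recall the following fact from \cite{CoF}. Let $0<\tau<1$, and suppose that $u(A|I)\leq\tau$ implies $v(A|I)\leq1-\tau$ for all $A$ and $I$. Then \eqref{e.cone} holds with constants depending only on $\tau$. (A change of variable reduces this to the classical case $u=1$.)

So for every $\tau$ there are $u,u'\in\mathcal C$ and $A\subseteq I$ with $u(I)=u'(I)=1$, $u(A)\leq\tau$ and $u'(I\setminus A)\leq\tau$. Apply Lemma~\ref{l.sun} with $\nu=u$, $f=u'/u$ and $\lambda=4^k$. The part of $I$ outside the resulting intervals has $u'$-measure at most $(1+4^k)\tau$. The intervals with $u'(A|J)<1-\eta$ have total $u'$-measure at most $\tau/\eta$. Let $U_k$ be the union of the others. For small $\tau$ we have $\frac12\leq u'(U_k)=4^ku(U_k)\leq1$ for all $k\leq N$.
\end{proof}

\section{Failure of the strong maximal theorem for product doubling measures}

Theorem~\ref{t.fail} and the converse in Theorem~\ref{t.range} need only be proved for $n=2$. Indeed, taking the product with Lebesgue measure on $\R^{n-2}$ preserves $\Delta_\mu$ and all the counterexamples. It also preserves $L^p$ bounds, by composition with one-dimensional maximal operators. Since $\epsilon$ in \S\ref{s.flat} is arbitrary, the bound $\Delta_\mu\leq1+C\epsilon$ suffices.

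Our basic example is Lebesgue measure plus many light tensor products which are nearly singular to it. Together they carry almost all of the mass, but a typical rectangle of a suitable shape detects only one of them.

\begin{lemma}\label{l.block}
For every $0<\delta<1$ there are a tile $w$, an integer $t\geq1$ and sets $E,\Omega\subseteq[0,1)^2$ with the following properties. The functions $w$ and $\ind_E$ are constant on the $4$-adic squares of generation $t$; we have $w(E)\leq\delta$ and $w(\Omega)\geq1-\delta$; and $\Omega$ is a union of $4$-adic rectangles $R$, with sides at least $4^{-t}$, such that $w(E|R)\geq1-\delta$.
\end{lemma}

\begin{proof}
Let $\eta\coloneqq\delta/3$, $K\coloneqq\lceil\eta^{-2}\rceil$ and $\tau\coloneqq\eta/(2K)$. On $[0,1)$ consider the Riesz products
\[
\sigma_k\coloneqq\prod_{i=(k-1)L+1}^{kL}(1+\epsilon r_i),\qquad 1\leq k\leq K.
\]
They are flat, have mean one, and are independent with respect to Lebesgue measure. Since $\int\sqrt{\sigma_k}=(\int\sqrt{1+\epsilon r_1})^L\to0$, we can fix $L$ so that $|\{\sigma_k>\tau\}|\leq\tau$. Put $t\coloneqq KL$ and
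\[
W(x,y)\coloneqq1+\eta\sum_{l=1}^K\sigma_l(x)\sigma_{K+1-l}(y).
\]
The slices of $W$ are flat, and its total mass is $Z=1+\eta K\geq\eta^{-1}$. We take $w\coloneqq W/Z$.

Let $E$ be the set where $\sigma_l(x)\leq\tau$ and $\sigma_l(y)\leq\tau$ for all $l$. On $E$ we have $W\leq2$, so $w(E)\leq2\eta$. Define
\[
\Omega_k\coloneqq\{(x,y):\ \sigma_l(x)\leq\tau\text{ for }l<k,\quad \sigma_l(y)\leq\tau\text{ for }l\leq K-k\}
\]
and $\Omega\coloneqq\bigcup_{k=1}^K\Omega_k$. We have $|\Omega_k|\geq1-\eta$, and $\Omega_k$ is independent of $\sigma_k(x)\sigma_{K+1-k}(y)$. Thus $\Omega$ carries a proportion at least $1-\eta$ of the mass of each summand of $W$, and $w(\Omega)\geq1-\eta$.

The set $\Omega_k$ is a union of $4$-adic rectangles $R$ of dimensions $4^{-(k-1)L}\times4^{-(K-k)L}$. On such a rectangle the term $\sigma_l(x)\sigma_{K+1-l}(y)$ has mean one if $l=k$. If $l\neq k$, one of its factors is a constant not exceeding $\tau$ and the other has mean one. Therefore
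\[
W(R)\leq(1+\eta+\eta K\tau)|R|\leq(1+2\eta)|R|.
\]
By independence, $W(E\cap R)\geq|E\cap R|\geq(1-2K\tau)|R|=(1-\eta)|R|$. Hence $w(E|R)\geq1-3\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.fail}]
Let $w_m,t_m,E_m,\Omega^{(m)}$ be given by Lemma~\ref{l.block} with $\delta=2^{-m}$. The weight of Lemma~\ref{l.glue} satisfies $\Cs^w(\alpha)\geq2^m-1$ whenever $\alpha<1-2^{-m}$. Together with Lemma~\ref{l.flat} this proves (i).

For (ii), extend these objects periodically and let $T_m\coloneqq t_1+\dots+t_m$, with $T_0=0$. Choose a random point of the unit square as follows. The digits of its two coordinates in the places $T_{m-1}+1,\dots,T_m$ have the joint law of the first $t_m$ digits under $w_m$, independently for different $m$. Let $\mu$ be the periodic extension of the law of this point. It is the weak limit of the weights
\[
\prod_{m\leq k}w_m(4^{T_{m-1}}z),\qquad z\in\R^2 .
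\]
These have flat slices, because the factors depend on consecutive disjoint blocks of digits. The marginals of $\mu$ on the unit square are flat, so $\mu$ vanishes on horizontal and vertical lines. Thus the estimate of Lemma~\ref{l.flat} passes to $\mu$.

Put $E_m'\coloneqq4^{-T_{m-1}}E_m$, and consider the disjoint sets $F_m\coloneqq E_m'\setminus\bigcup_{l>m}E_l'$. By the Borel--Cantelli lemma, $\mu$-a.e.\ $z$ belongs to $4^{-T_{m-1}}\Omega^{(m)}$ for all large $m$. For such $m$, the point $z$ is interior to a $4$-adic rectangle $R_m$ with sides between $4^{-T_m}$ and $4^{-T_{m-1}}$ and with $\mu(E_m'|R_m)\geq1-2^{-m}$. By independence, $\mu(E_l'|R_m)\leq2^{-l}$ for $l>m$. Hence $\mu(F_m|R_m)\geq1-2^{1-m}$. If $E$ is the union of the $F_m$ with $m$ even, then $\mu(E|R_m)$ tends to $1$ along even $m$ and to $0$ along odd $m$.
\end{proof}

\section{Product doubling weights with a prescribed critical exponent}

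The aim of this section is the following lemma, from which Theorem~\ref{t.range} follows quickly.

\begin{lemma}\label{l.crit}
Let $1<p_0<\infty$. There are tiles $w_N$, $N=4,8,16,\dots$, such that
\[
\|\Md^{w_N}\|_{L^{p_0}(w_N)}^{p_0}\gtrsim_{p_0}\log N
\qquad\text{and}\qquad
\|\Md^{w_N}\|_{L^p(w_N)}\lesssim_{p,p_0}1\quad\text{for all }p>p_0 .
\]
\end{lemma}

Fix $p>p_0$, set $\gamma\coloneqq1/(p_0-1)$, and choose $\beta$ with $1/(p-1)<\beta<\gamma$. Implied constants below depend only on these parameters. The tiles themselves will not depend on $p$ or $\beta$.

\subsection{The construction}
For $s\in\mathbb Z$ let $d(s)\coloneqq1+\max(s,0)$ and
\[
h(s)\coloneqq\begin{cases}2^{-s},&s\leq0,\\ d(s)^{-\gamma-2},&s\geq0,\end{cases}
\qquad
\varphi(s)\coloneqq\begin{cases}2^{s/2},&s\leq0,\\ d(s)^{\beta},&s\geq0.\end{cases}
\]
Since $\beta<\gamma$, the product $h\varphi$ is decreasing, and direct summation gives
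\begin{equation}\label{e.sums}
\sum_{t\geq s}(t-s+1)^kh(t)\varphi(t)\lesssim d(s)^{k+1}h(s)\varphi(s),\qquad k=0,1 .
\end{equation}
As $\varphi$ is increasing, \eqref{e.sums} also holds with $\varphi$ deleted from both sides. On $\{0,\dots,N-1\}^2$ consider the measure
\[
\rho(a,b)\coloneqq h(a+b-N).
\]

We turn $\rho$ into a tile by letting the digits of $x$ and $y$ reveal the labels $a$ and $b$ very slowly. The use of a random walk for this purpose comes from the small step transform of Kakaroumpas and Treil \cite{KT}.

Let $L$ be a large integer. Cut the sequence $r_1(x),r_2(x),\dots$ into consecutive \emph{rounds}, numbered from $0$. A round ends as soon as the sum of its terms is $L$, a \emph{success}, or $-L$, a \emph{failure}. Under Lebesgue measure on $[0,1)$ the rounds are a.s.\ finite, independent and identically distributed, and each succeeds with probability $\frac12$. For $a<N-1$ let $X_a$ be the set where the first success occurs in round $a$. Let $X_{N-1}$ be the set where the first $N-1$ rounds fail. Denote by $\nu_a$ normalized Lebesgue measure on $X_a$, and put
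\[
w\coloneqq\sum_{a,b}\rho(a,b)\,\nu_a\otimes\nu_b .
\]

The slices of $w$ are flat if $L$ is large. Indeed, a slice takes a constant value $c_a$ on each $X_a$, and $\max c_a/\min c_a$ is bounded independently of $L$. Consider a $4$-adic interval $I$ which is not essentially contained in one $X_a$. The digits fixed by $I$ form $i\leq N-2$ failed rounds, followed by an unfinished, possibly empty, round with sum $S$. The mean of the slice on $I$ is
\[
\frac{L+S}{2L}\,c_i+\frac{L-S}{2L}\,\bar c,
\]
where $\bar c$ is its mean on $\bigcup_{a>i}X_a$. Passing to the four children of $I$ adds $0,1,-1,0$ times $(c_i-\bar c)/(2L)$ to this mean, which gives flatness for large $L$. We fix such an $L$ and let $w_N$ be $w$ divided by its total mass. This normalization does not affect operator norms, so we work with $w$.

The \emph{stage} of a $4$-adic interval $I\subseteq[0,1)$ is the least $a$ with $\nu_a(I)>0$. Under $\nu_a$ the first $a$ rounds are independent, and each has the law of a round conditioned to fail. The description of $4$-adic intervals above therefore gives the following, up to null sets.
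\begin{itemize}
\item[(a)] If $I$ has stage $i$, then $\nu_a(I)$ is the same for all $a>i$.
\item[(b)] The set $X_i$ is a union of intervals of stage $i$.
\item[(c)] The set $\bigcup_{a\geq i}X_a$ is the union of the intervals $I$ whose digits form exactly $i$ failed rounds. For these, $\nu_a(I)$ is the same for all $a\geq i$.
\end{itemize}

\subsection{The lower bound}
Let $D\coloneqq\{(a,b):a,b\geq3N/4\}$ and $E\coloneqq\bigcup_{(a,b)\in D}X_a\times X_b$, so that $w(E)=\rho(D)\eqsim N^{-\gamma}$. Let $i,j\leq3N/4$ and $s\coloneqq i+j-N\geq0$. By (c) and \eqref{e.sums}, a.e.\ on $X_i\times X_j$ we have
\[
\Md^w\ind_E\geq\frac{\rho(D)}{\rho(\{a\geq i,\ b\geq j\})}\gtrsim\Big(\frac{d(s)}N\Big)^\gamma .
\]
For each $0\leq s\leq N/4$ there are at least $N/4$ such pairs $(i,j)$. Since $\gamma p_0=\gamma+1$,
\[
\frac{\|\Md^w\ind_E\|_{L^{p_0}(w)}^{p_0}}{w(E)}
\gtrsim N^{\gamma+1}\sum_{s=0}^{N/4}d(s)^{-\gamma-2}\Big(\frac{d(s)}N\Big)^{\gamma+1}\gtrsim\log N .
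\]

\subsection{The upper bound}
The estimate must be independent of both $N$ and $L$. We sort the rectangles into groups, for each of which $w$ behaves like a tensor product.

Consider the dyadic squares $Q=A\times B$ of the grid $\{0,\dots,N-1\}^2$. Thus $A=\{i,\dots,i+\ell-1\}$ and $B=\{j,\dots,j+\ell-1\}$, where $\ell$ is a power of $2$ dividing $i$ and $j$. Put $s_Q\coloneqq i+j-N$. A \emph{block} is a maximal dyadic square with $\ell\leq d(s_Q)$. The blocks partition the grid. Every block has a parent, and maximality gives $2\ell>d(s_Q)-2\ell$. Hence
\begin{equation}\label{e.whitney}
\ell\leq d(s_Q)<4\ell .
\end{equation}
Let $\mathsf M_Q$ be the maximal operator, with respect to $w$, over the $4$-adic rectangles $I\times J$ whose pair of stages lies in $Q$. Then $\Md^wf=\max_Q\mathsf M_Qf$.

Fix a block $Q$. Partition $\{i,\dots,N-1\}$ into \emph{pieces} $A'$, namely the singletons of $A$ and, if it is nonempty, the tail $\{i+\ell,\dots,N-1\}$. Set $m(A')=1$ for the singletons of $A$ and $m(A')=\ell$ for the tail. Do the same in the second variable. A product $C=A'\times B'$ of pieces is a \emph{cell} of $Q$. Write $\langle\cdot\rangle_C$ for the $\rho$-average on $C$, and regard $\varphi$ as the function $\varphi(a+b-N)$ on the grid. We claim that
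\begin{equation}\label{e.cells}
\rho(C)\eqsim m(A')m(B')h(s_Q),\qquad \langle\varphi\rangle_C\lesssim\varphi(s_Q).
\end{equation}
A nonempty tail has at least $\ell$ elements, and $h\eqsim h(s_Q)$ on $[s_Q,s_Q+4\ell]$. This gives the lower bound for $\rho(C)$. By \eqref{e.sums}, \eqref{e.whitney} and the monotonicity of $h\varphi$,
\[
\varphi(s_Q)\rho(C)\leq\sum_C\rho\varphi\lesssim m(A')m(B')h(s_Q)\varphi(s_Q).
\]
This gives the remaining assertions of \eqref{e.cells}.

Let $f\geq0$ and put $g(a,b)\coloneqq\|f\|_{L^p(\nu_a\otimes\nu_b)}$, so that $\sum\rho g^p=\|f\|_{L^p(w)}^p$. We next show that
\begin{equation}\label{e.local}
\|\mathsf M_Qf\|_{L^p(w)}^p\lesssim\sum_{C\text{ cell of }Q}\rho(C)\langle g\rangle_C^p .
\end{equation}
Let $\mathcal A$ be the $\sigma$-algebra on $\bigcup_{a\geq i}X_a$ generated by the intervals with stage in $A$, and define $\mathcal B$ similarly. By (b), for each piece $A'$ the set $\bigcup_{a\in A'}X_a$ belongs to $\mathcal A$ up to a null set. Any two generating intervals are nested or disjoint. So by (a), the probability measures $\nu_a$, $a\in A'$, have a common restriction $\nu_{A'}$ to $\mathcal A$. On $\mathcal A\otimes\mathcal B$ we thus have
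\[
w=\sum_C\rho(C)\,\nu_{A'}\otimes\nu_{B'}\eqsim h(s_Q)\Big(\sum_{A'}m(A')\nu_{A'}\Big)\otimes\Big(\sum_{B'}m(B')\nu_{B'}\Big).
\]
Let $\tilde f$ be the conditional expectation of $f$ on $\mathcal A\otimes\mathcal B$ with respect to $w$. The function $\mathsf M_Qf=\mathsf M_Q\tilde f$ is measurable for this $\sigma$-algebra. The maximal inequality for tensor products therefore gives
\[
\|\mathsf M_Qf\|_{L^p(w)}^p\lesssim\|\tilde f\|_{L^p(w)}^p=\sum_C\rho(C)\|\tilde f\|_{L^p(\nu_{A'}\otimes\nu_{B'})}^p .
\]
On the part of the square corresponding to $C$, the function $\tilde f$ is the $\rho$-average over $(a,b)\in C$ of the conditional expectations of $f$ with respect to $\nu_a\otimes\nu_b$. This is because all these measures agree on $\mathcal A\otimes\mathcal B$. By the inequalities of Minkowski and Jensen, $\|\tilde f\|_{L^p(\nu_{A'}\otimes\nu_{B'})}\leq\langle g\rangle_C$. This proves \eqref{e.local}.

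It remains to sum over the blocks. By H\"older's inequality and \eqref{e.cells},
\[
\langle g\rangle_C^p\leq\langle g^p\varphi^{1-p}\rangle_C\langle\varphi\rangle_C^{p-1}\lesssim\varphi(s_Q)^{p-1}\langle g^p\varphi^{1-p}\rangle_C .
\]
A point $(a,b)$ lies in exactly one cell of $Q$ if the corner $(i,j)$ of $Q$ satisfies $i\leq a$ and $j\leq b$, and in none otherwise. So the bound $\sum_Q\|\mathsf M_Qf\|_{L^p(w)}^p\lesssim\sum\rho g^p$ follows once we show that, with $s\coloneqq a+b-N$,
\begin{equation}\label{e.schur}
\sum_{Q:\ i\leq a,\ j\leq b}\varphi(s_Q)^{p-1}\lesssim\varphi(s)^{p-1}.
\end{equation}
At most $s-t+1$ blocks in this sum have $s_Q=t$. Since $\beta(p-1)>1$, the blocks with $s_Q<0$ contribute at most
\[
\sum_{t\leq\min(s,0)}(s-t+1)2^{t(p-1)/2}\lesssim d(s)2^{\min(s,0)(p-1)/2}\leq\varphi(s)^{p-1}.
\]
For a block of side $\ell$ in the sum with $s_Q\geq0$ we have $\ell\leq d(s)$, $0\leq a-i\leq s$ and $0\leq i+j-N<4\ell$. As $\ell$ divides $i$ and $j$, there are $O(d(s)/\ell)$ such blocks. Summing over the powers of two $\ell\leq d(s)$, their contribution is
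\[
\lesssim\sum_\ell\frac{d(s)}\ell\,\ell^{\beta(p-1)}\lesssim d(s)^{\beta(p-1)}=\varphi(s)^{p-1}.
\]
This proves \eqref{e.schur} and completes the proof of Lemma~\ref{l.crit}.

\begin{proof}[Proof of Theorem~\ref{t.range}]
For the converse, the case $p_0=1$ is Lebesgue measure and the case $p_0=\infty$ is Theorem~\ref{t.fail}. Otherwise apply Lemma~\ref{l.glue} to the tiles of Lemma~\ref{l.crit}. By Corollary~\ref{c.adic}, the resulting operator $\Ms^w$ is bounded on $L^p(w)$ for $p>p_0$ and unbounded for $p=p_0$. By interpolation with $L^\infty$ it is also unbounded for $p<p_0$.

For the first assertion we need only show that the set of admissible exponents is open. The argument is standard; compare \cite{LO}. Suppose that $B\coloneqq\|\Ms^\mu\|_{L^p(\mu)}<\infty$. For $0\leq f\in L^p(\mu)$ let $G\coloneqq\sum_{k\geq0}(2B)^{-k}(\Ms^\mu)^kf$. Then $f\leq G$, $\|G\|_p\leq2\|f\|_p$ and $\Ms^\mu G\leq2BG$. Every rectangle becomes a cube after a dilation of the coordinates, and such dilations preserve $\Delta_\mu$. The reverse H\"older inequality for $A_1$ weights over a doubling measure thus gives $r\in(1,p)$ and $C$, independent of $f$, with
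\[
\Ms^\mu(f^r)\leq\Ms^\mu(G^r)\leq C(\Ms^\mu G)^r\leq C(2BG)^r .
\]
Hence $\Ms^\mu$ is bounded on $L^{p/r}(\mu)$.
\end{proof}

\section{Solyanik estimates for expanding measures}

\begin{proof}[Proof of Theorem~\ref{t.exp}]
Let $\phi(\alpha)\in[0,\infty]$ be the least constant such that, for every Borel set $E$, the union of the rectangles with $\mu(E|R)\geq\alpha$ has measure at most $\phi(\alpha)\mu(E)$. Then $\phi$ is nonincreasing and $\Cs^\mu\leq\phi$. Every union of open rectangles is a countable union, so we may discard a null set from each rectangle.

We begin with densities close to $1$. Let $0<\delta\leq\frac12$ and $\delta_k\coloneqq(1-\theta)^k\delta$, and define
\[
E_0\coloneqq E,\qquad E_{k+1}\coloneqq H_{1-\delta_k^\theta}E_k .
\]
Suppose that $\mu(E|R)\geq1-\delta$. We claim that $\mu(E_k|R)\geq1-\delta_k$ for all $k$. Assume this for $k$, and let $F\coloneqq R\setminus E_k$; we may suppose that $\mu(F)>0$. By \eqref{e.exp}, at a proportion at least $\theta$ of the points of $F$ we have $P_j^R\ind_{E_k}\geq1-\delta_k^\theta$ for some $j$. These points belong to $E_{k+1}$, which proves the claim.

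Thus $R\subseteq\bigcup_kE_k$ up to a null set. The sets $E_k$ do not depend on $R$, so Lemma~\ref{l.H} gives
\[
\phi(1-\delta)\leq\prod_{k\geq0}\Big(1+\frac{2n\delta_k^\theta}{1-2^{-\theta}}\Big)\leq1+C_{n,\theta}\,\delta^\theta .
\]
This is the Solyanik estimate.

Now let $0<\alpha\leq\frac12$, and put
\[
t\coloneqq\alpha^\theta,\qquad \alpha'\coloneqq\alpha\Big(1+\frac\theta n(t^{-1}-1)\Big).
\]
We claim that $\mu(E|R)\geq\alpha$ implies $\mu(H_tE|R)\geq\alpha'$. Since $\mu$ has no atoms, there is $F\subseteq E\cap R$ with $\mu(F|R)=\alpha$. By \eqref{e.exp} there is $j$ for which the set $G\coloneqq\{x\in R:P_j^R\ind_F(x)\leq t\}$ satisfies $\mu(F\cap G)\geq\frac\theta n\mu(F)$.

The set $G$ is a union of segments in the $j$-th direction. On each of them apply Lemma~\ref{l.sun} to $\ind_F$ at the level $t$. The resulting intervals lie in $H_tE$ and cover almost all of $F$ on the segment, and $F$ has density exactly $t$ in each. Hence $\mu(G\cap H_tE)\geq t^{-1}\mu(F\cap G)$, and
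\[
\mu(R\cap H_tE)\geq\mu(F\setminus G)+t^{-1}\mu(F\cap G)\geq\alpha'\mu(R),
\]
as claimed. By Lemma~\ref{l.H},
\[
\alpha\phi(\alpha)\leq\alpha\big(1+2n(t^{-1}-1)\big)\phi(\alpha')\leq\frac{2n^2}\theta\,\alpha'\phi(\alpha').
\]
We have $\alpha'\leq\alpha/t<1$, and the arithmetic--geometric mean inequality gives $\alpha'\geq\alpha^{1-\theta^2/n}$. So the map $\alpha\mapsto\alpha'$ reaches $(\frac12,1)$ after $O_{n,\theta}(\log\log(e/\alpha))$ iterations. Consequently there is $B=B(n,\theta)$ with
\[
\phi(\alpha)\lesssim_{n,\theta}\alpha^{-1}\log^B(e/\alpha),\qquad0<\alpha<1 .
\]

Finally, let $S_k\coloneqq\{2^{k-1}\lambda<|f|\leq2^k\lambda\}$ for $k\geq0$. If the average of $|f|$ on $R$ exceeds $\lambda$, then $\sum_k2^k\mu(S_k|R)>\frac12$. Hence $\mu(S_k|R)\geq2^{-k-2}(k+1)^{-2}$ for some $k$, and
\[
\mu(\{\Ms^\mu f>\lambda\})\lesssim_{n,\theta}\sum_{k\geq0}2^k(k+1)^{B+2}\mu(S_k).
\]
This is the distributional inequality with $A=B+2$. Integrating it against $\lambda^{p-1}d\lambda$ gives the $L^p$ bounds.
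\end{proof}

The proof uses \eqref{e.exp} only for the rectangles over which the supremum is taken. In particular, if \eqref{e.exp} holds for $4$-adic rectangles, then the conclusions hold for $\Md^\mu$.

\section{Some applications of the expansion condition}\label{s.apps}

\subsection{Approximate tensorization of entropy}
Let $\nu$ be a probability measure on a product of $n$ spaces, and let $P_j$ be the conditional expectation given all coordinates but the $j$-th. One says that $\nu$ satisfies \emph{approximate tensorization} with constant $K\geq1$ if
\begin{equation}\label{e.AT}
\int f\log\frac f{\int f\,d\nu}\,d\nu\leq K\sum_{j=1}^n\int f\log\frac f{P_jf}\,d\nu
\end{equation}
for all bounded $f\geq0$. Tensor products satisfy \eqref{e.AT} with $K=1$; see \cite{CMT}.

\begin{corollary}\label{c.AT}
Let $\mu$ be diffuse, and suppose that all the measures $\mu(\cdot|R)$ satisfy \eqref{e.AT} for indicator functions, with the same $K$. Then $\mu$ is $\theta$-expanding with $\theta=c_nK^{-2}$, so the conclusions of Theorem~\ref{t.exp} hold.
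\end{corollary}

\begin{proof}
Let $F\subseteq R$ with $\mu(F|R)=e^{-\ell}\leq\frac12$. Consider $X\coloneqq-\log\min_jP_j^R\ind_F$ as a random variable under $\mathbb P\coloneqq\mu(\cdot|F)$. Inequality \eqref{e.AT} for $\ind_F$ gives $\mathbb EX\geq\ell/(nK)$. Since $P_j^R$ is a conditional expectation, $\mu(F\cap\{P_j^R\ind_F\leq t\}|R)\leq t$. Hence $\mathbb P(X\geq s)\leq ne^{\ell-s}$, and so $\mathbb EX^2\lesssim_n\ell^2$. The Paley--Zygmund inequality gives $\mathbb P(X\geq\ell/(2nK))\gtrsim_nK^{-2}$, which implies \eqref{e.exp}.
\end{proof}

\subsection{Gaussian and log-concave measures}
The following weights are not doubling and in general are not tensor products. They include all nondegenerate Gaussian densities.

\begin{corollary}
Let $w=e^{-U}$, where $U\in C^2(\R^n)$ and $a\,\mathrm{Id}\leq\nabla^2U\leq b\,\mathrm{Id}$ with $a>0$. Then $\Ms^w$ satisfies a Solyanik estimate and is bounded on $L^p(w)$ for all $p>1$, with constants depending only on $n$, $p$ and $b/a$.
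\end{corollary}

\begin{proof}
Ascolani, Lavenant and Zanella \cite[Theorem 3.1]{ALZ} proved that, for any convex functions $V_j:\R\to\R$, the probability measure proportional to $\exp(-U(x)-\sum_jV_j(x_j))$ satisfies \eqref{e.AT} with $K=b/a$. Given $F\subseteq R=I_1\times\dots\times I_n$, take $V_j=k\operatorname{dist}(\cdot,I_j)$ and $f=\ind_F$. On $R$, this measure and the functions $P_j\ind_F$ differ from $w(\cdot|R)$ and $P_j^R\ind_F$ by factors which tend uniformly to $1$ as $k\to\infty$. Thus Corollary~\ref{c.AT} applies.
\end{proof}

\subsection{Riesz products}
Let $\pi$ be any permutation of $\mathbb N$, let $0<\epsilon\leq\frac1{10}$, and consider the periodic measure
\[
d\mu_\pi\coloneqq\prod_{k\geq1}\big(1+\epsilon\,r_k(x)r_{\pi(k)}(y)\big)\,dx\,dy .
\]
On the unit square, this means that the pairs $Z_k$ formed by the $k$-th digit of $x$ and the $\pi(k)$-th digit of $y$ are independent, with the indicated densities. The slices of $\mu_\pi$ are flat Riesz products. By Kakutani's theorem almost any two parallel slices are mutually singular, so no condition like \eqref{e.cone} holds in either direction.

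\begin{corollary}
The operator $\Ms^{\mu_\pi}$ is bounded on $L^p(\mu_\pi)$ for all $p>1$, uniformly in $\pi$.
\end{corollary}

\begin{proof}
By Corollary~\ref{c.adic} and the remark after the proof of Theorem~\ref{t.exp}, it suffices to prove \eqref{e.AT} uniformly for $\nu=\mu_\pi(\cdot|R)$ with $R$ a $4$-adic rectangle. Under $\nu$, the pairs $Z_k$ and the pair $Z_0$ of integer parts are independent. The law $\nu^k$ of each pair is within a factor $2$ of a tensor product. We use two standard properties of \eqref{e.AT}.

The first is the perturbation argument of \cite{HS}. Each integral in \eqref{e.AT} is the infimum of the integrals of the nonnegative function $f\log(f/c)-f+c$. Here $c$ ranges over the positive constants, or over the positive functions independent of the $j$-th coordinate. Hence every $\nu^k$ satisfies \eqref{e.AT} with $K=4$.

The second is stability under independent products. In two variables, the chain rule for the relative entropy $D$ shows that \eqref{e.AT} is equivalent to
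\[
D(\sigma_1\|\nu_1)+D(\sigma_2\|\nu_2)\leq(2-K^{-1})D(\sigma\|\nu)
\]
for all probability measures $\sigma$, where subscripts denote marginals. Let $\sigma^k$ be the conditional law of $Z_k$ given the earlier pairs, under $\sigma$. The chain rule and convexity give
\[
D(\sigma\|\nu)=\sum_k\mathbb E_\sigma D(\sigma^k\|\nu^k),\qquad D(\sigma_j\|\nu_j)\leq\sum_k\mathbb E_\sigma D(\sigma^k_j\|\nu^k_j).
\]
So the inequality passes from the $\nu^k$ to $\nu$ with the same constant.
\end{proof}

\section{Conditions on the slices of a weight}

\begin{proof}[Proof of Theorem~\ref{t.cones}]
Each of (ii) and (iii) implies (i). We show that (i) implies (iv), and that (iv) makes all the weights in $\mathcal W$ $\theta$-expanding with a common $\theta$. Theorem~\ref{t.exp} then gives (ii) and (iii).

Suppose that (iv) fails, say $\mathcal C_1$ and $\mathcal C_2$ are not $A_\infty$ cones. We may assume that $n=2$, since the example can be multiplied by fixed elements of the other cones. Given $\alpha\in(0,1)$, fix $T\geq1$ with $T/(1+T)>\alpha$. For $N\in\mathbb N$ choose $0<\eta\leq4^{-N}$ with $(1-\eta)^2T/(1+T)>\alpha$. Lemma~\ref{l.badcone} gives $u,u',A,U_k$ for $\mathcal C_1$ and $v,v',B,V_k$ for $\mathcal C_2$. Put
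\[
w\coloneqq u\otimes v+T4^{-N}u'\otimes v'\in\mathcal W,\qquad E\coloneqq A\times B .
\]
Then $0<w(E)\leq2T4^{-N}$.

Let $J$ be one of the intervals of $U_k$, and $J'$ one of those of $V_{N-k}$. The second summand of $w$ gives $J\times J'$ exactly $T$ times the mass that the first one does. Hence $w(E|J\times J')\geq(1-\eta)^2T/(1+T)>\alpha$. So $\Ms^w\ind_E>\alpha$ a.e.\ on the disjoint sets
\[
\Big(U_k\setminus\bigcup_{l>k}U_l\Big)\times V_{N-k},\qquad0\leq k\leq N .
\]
Each has $w$-measure at least $(\frac12-\frac13)4^{-k}\cdot\frac124^{k-N}=\frac1{12}4^{-N}$. Thus $\Cs^w(\alpha)\geq(N+1)/(24T)$, and (i) fails.

Now suppose that $\mathcal C_1,\dots,\mathcal C_{n-1}$ satisfy \eqref{e.cone}. Apply \eqref{e.cone} to a set and to its complement. This shows that, for $u,v$ in one of these cones,
\begin{equation}\label{e.psi}
u(A|I)\geq s\ \Longrightarrow\ v(A|I)\geq\psi(s)\coloneqq\max\big((s/C)^q,\ 1-C(1-s)^{1/q}\big).
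\end{equation}
The function $\psi$ is increasing, $\psi(s)\leq s$, and $\psi(s)\to1$ as $s\to1$. Fix $0<\eta\leq\frac12$ with $\psi((1-\eta)^2)^n>\frac12$, and let $\delta_0\coloneqq(2C)^{-2nq}$. Choose $\theta>0$ so small that
\[
\theta\leq\frac1{2nq},\qquad\delta_0^\theta\geq1-\eta,\qquad n(1+\eta^{-1})^n\theta<1 .
\]
Then
\begin{equation}\label{e.choice}
\psi\big((1-\eta)\delta^\theta\big)^n>\delta,\qquad0<\delta\leq\tfrac12 .
\end{equation}
Indeed, the left side is at least $\sqrt{\delta_0\delta}$, and it exceeds $\frac12$ when $\delta\geq\delta_0$.

Assume that \eqref{e.exp} fails for some $w\in\mathcal W$ and $F\subseteq R$ with $0<\delta\coloneqq w(F|R)\leq\frac12$. Write $P_k=P_k^R$ and $s\coloneqq(1-\eta)\delta^\theta$. We prune $F$ one direction at a time, setting
\[
F_n\coloneqq F,\qquad F_{k-1}\coloneqq\{x\in F_k:P_k\ind_{F_k}(x)\geq s\},\qquad D_k\coloneqq F\setminus F_k .
\]
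At a point of $F_k\setminus F_{k-1}$, either $P_k\ind_F\leq\delta^\theta$ or $P_k\ind_{D_k}>\eta P_k\ind_F$. By assumption, the points of $F$ of the first kind have measure less than $\theta w(F)$. Integration over segments shows that those of the second kind have measure at most $\eta^{-1}w(D_k)$. Thus
\[
w(D_{k-1})\leq(1+\eta^{-1})w(D_k)+\theta w(F).
\]
Since $D_n$ is empty, the choice of $\theta$ gives $w(D_0)<w(F)$. So $F_0$ has positive measure.

Let $g_k$ be the conditional expectation of $\ind_F$ given $x_1,\dots,x_k$, under $w(\cdot|R)$. We claim that $g_k\geq\psi(s)^{n-k}$ a.e.\ on $F_k$, for $0\leq k\leq n-1$. For $k=n-1$ this holds because $g_{n-1}=P_n\ind_F$. Assume it for some $1\leq k\leq n-1$. The set $G\coloneqq\{x\in R:g_k\geq\psi(s)^{n-k}\}$ depends only on $x_1,\dots,x_k$ and contains almost all of $F_k$. So $P_k\ind_G(x)\geq s$ for a.e.\ $x\in F_{k-1}$.

All segments in the $k$-th direction with the same $x_1,\dots,x_{k-1}$ meet $G$ in the same set of values of $x_k$. By \eqref{e.psi}, $P_k\ind_G\geq\psi(s)$ on almost all of these segments. Averaging over them gives $g_{k-1}(x)\geq\psi(s)^{n-k+1}$, and the claim follows by induction.

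For $k=0$ the claim says that $\delta=g_0\geq\psi(s)^n$. This contradicts \eqref{e.choice}, so every $w\in\mathcal W$ is $\theta$-expanding.
\end{proof}

\end{document}
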